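\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rec}{\Sigma_A^{\mathrm{rec}}}
\newcommand{\esc}{\Sigma_A^{\mathrm{esc}}}

\title[Eigenmeasures on generalized Markov shifts]{Eigenmeasures and Length-Type Phase Transitions on Generalized Markov Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an infinite irreducible $0$-$1$ matrix and $X_A=\Sigma_A\cup Y_A$ its generalized countable Markov shift. We prove that, for every continuous potential $F$, the eigenvalues of the Radon eigenmeasures of the Ruelle transformation fill exactly the half-line $[e^{P_*(F)},\infty)$, where $P_*(F)$ is the supremum of the pressures of the subshifts on finitely many symbols. Neither compactness nor regularity is assumed. Under a weak distortion condition, $P_*$ is the Gurevich pressure and we describe the extremal eigenmeasures, including those at the critical eigenvalue. The length-type phase transition coincides with the transition from recurrence to transience, for all such potentials, if and only if the graph of $A$ has no infinite simple path. For the gauge action, the inverse temperatures at which a conformal probability lives on $\Sigma_A$ form an analytic subset of $[h_G,\infty)$, and every analytic subset occurs, even when $X_A$ is compact and $s$-compact.
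\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Eigenmeasures of the Ruelle operator connect the ergodic theory of Markov shifts with operator algebras. On one side they are the reference measures of thermodynamic formalism, and on the other they produce KMS states. For a countable Markov shift (CMS) $\Sigma_A$ and a regular potential, O.~Sarig \cite{Sa1,Sa2} proved that a conservative eigenmeasure exists precisely when the potential is recurrent. For a transient potential there may be no eigenmeasure at all, because mass can escape from a cylinder which is not compact.

The generalized countable Markov shift (GCMS) $X_A=\Sigma_A\cup Y_A$ of R.~Exel and M.~Laca \cite{EL1} adds to $\Sigma_A$ a set $Y_A$ of finite words, and its cylinders are compact. R.~Bissacot, R.~Exel, R.~Frausino and T.~Raszeja \cite{BEFR} developed the thermodynamic formalism on this space. Suppose that $X_A$ is compact and $s$-compact and that $F$ has uniform bounded distortion. They proved that the Denker-Yuri pressure \cite{DY} equals the Gurevich pressure $P_G(F)$ at every point. They deduced that there is an eigenmeasure with eigenvalue $e^{P_G(F)}$, and that $e^{\beta F}$-conformal probabilities living on $Y_A$ exist if $P_G(-\beta F)<0$ and do not exist if $P_G(-\beta F)>0$. For one potential on the renewal shift they found a \emph{length-type phase transition}, in which the eigenmeasure moves from $\Sigma_A$ to $Y_A$. Three questions are left by their work:
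\begin{itemize}
\item which numbers are eigenvalues when the hypotheses on $A$ and $F$ are dropped;
\item what happens at zero pressure, and in particular whether the conformal probabilities of the gauge potential live on $\Sigma_A$ at $\beta=h_G$ \cite[Section 8, item 4]{BEFR};
\item how general the length-type transition is, and whether measures on $\Sigma_A$ and on $Y_A$ can coexist or converge to each other \cite[Section 8, item 6]{BEFR}.
\end{itemize}

Earlier answers restrict either the shift or the potential. For locally compact $\Sigma_A$, V.~Cyr \cite{Cyr} constructed eigenmeasures for transient potentials of summable variations, and O.~Shwartz \cite{Sh} represented them on a Martin boundary. K.~Thomsen \cite{Th1} proved that for locally compact $\Sigma_A$ and uniformly continuous $F$ the eigenvalues form the half-line $[e^{P_G(F)},\infty)$. For merely continuous potentials he obtained a sufficient condition, in terms of the supremum of the pointwise pressures. Without local compactness, Exel and Laca \cite{EL2} treated potentials of one coordinate, and T.~Carlsen and N.~Larsen \cite{CL} and Thomsen \cite{Th2,Th3} treated graph algebras with potentials of one edge. In that setting coexistence is known \cite{CL,Th2}. Thomsen \cite{Th2} also showed that transient graphs carry KMS weights on finite paths at the critical temperature, and that the weights on infinite paths can occur on any countable union of intervals of inverse temperatures.

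Our main result, Theorem \ref{thm:main}, answers the first question completely. For every irreducible $A$ and every continuous $F$,
\[
\{\lambda>0: L_F \text{ has a Radon eigenmeasure on } X_A \text{ with eigenvalue }\lambda\}=[e^{P_*(F)},\infty).
\]
The proof exhausts $\Sigma_A$ by subshifts on finitely many symbols, as in \cite{Sa1,MU}. The additional idea is to raise the potential on one remote symbol until the finite subshift has the prescribed eigenvalue. This perturbation disappears in the limit. No Green function has to be estimated, and for this reason no regularity is needed.

Section \ref{sec:prelim} recalls the space $X_A$ and contains two elementary lemmas. Section \ref{sec:existence} proves the main theorem. It also shows that, for compact $X_A$, the number $P_*(F)$ is the \emph{minimum} of the Denker-Yuri pressures.

In section \ref{sec:class} we assume a distortion condition which is weaker than both Walters' condition and uniform bounded distortion. In the recurrent case the eigenmeasure is unique and lives on $\Sigma_A$. In the transient case each extremal eigenmeasure is a Green measure on a $Y_A$-family or a limit of Green measures. This settles the case of zero pressure.

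Section \ref{sec:length} characterizes the matrices for which transience always sends the eigenmeasures to $Y_A$. It also gives eigenmeasures on $\Sigma_A$ which converge to one on $Y_A$, and shows that the hypotheses remaining in our statements cannot be dropped.

Section \ref{sec:gauge} is about the gauge potential. The sets of inverse temperatures with a conformal probability on $\Sigma_A$ are exactly the analytic subsets of $[h_G,\infty)$, so they need not even be Borel. The examples are compact and $s$-compact, and they disprove the expectation of \cite{BEFR} at $\beta=h_G$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The set $X_A$}

Throughout, $A$ is an irreducible $\{0,1\}$-matrix indexed by $\N$, and words are finite and admissible. We call $j$ a \emph{successor} of $i$ when $A(i,j)=1$, and we put $s_A(j)=\{i:A(i,j)=1\}$. A \emph{root} is a non-empty set $R\subseteq\N$ which is a cluster point of the sequence $(s_A(j))_{j\in\N}$ in $\{0,1\}^\N$.

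The points of $Y_A$ are the pairs $(w,R)$, where $R$ is a root and the word $w$, called the \emph{stem}, is empty or ends in a symbol of $R$. A point of $\Sigma_A$ is its own stem. Let $\E$ be the set of points with empty stem and $U=X_A\setminus\E$. The shift $\sigma:U\to X_A$ erases the first symbol of the stem. The \emph{$Y_A$-family} of $\xi\in\E$ is $\bigcup_{n\ge0}\sigma^{-n}\xi$. For a non-empty word $w$, the cylinder $C_w$ consists of the points whose stem begins with $w$. We use the following facts from \cite{EL1} and \cite[Sections 3 and 4]{BEFR}.
\begin{itemize}
\item[(X1)] $X_A$ is locally compact, Hausdorff and second countable. The set $\Sigma_A$ is a dense Borel subset and carries its usual topology.
\item[(X2)] Each $C_w$ is compact and open, and $U=\bigsqcup_jC_j$. Consequently, the cylinders containing a point $x\in\Sigma_A$ form a neighbourhood basis at $x$.
\item[(X3)] $\sigma$ maps $C_j$ homeomorphically onto a compact open set $D_j$. This set consists of the $C_k$ with $A(j,k)=1$ and of the points of $\E$ whose root contains $j$. The sets $D_j$ cover $X_A$.
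\end{itemize}
If $w$ ends in $j$ we write $D_w=D_j$, and $x\mapsto wx$ is a homeomorphism of $D_w$ onto $C_w$. The space $X_A$ is compact if and only if every symbol is a successor of some member of a fixed finite set. It is \emph{$s$-compact} if each root is contained in a finite union of sets $s_A(j)$.

\subsection{Eigenmeasures}

A \emph{potential} is a continuous function $F:U\to\R$, and $F_n=\sum_{i<n}F\circ\sigma^i$. The Ruelle transformation $L_F:C_c(U)\to C_c(X_A)$ is given by $L_Ff(x)=\sum_{\sigma y=x}e^{F(y)}f(y)$.

\begin{definition}
Let $\lambda>0$. A \emph{$\lambda$-eigenmeasure} is a non-zero Radon measure $\mu$ on $X_A$ such that $\int L_Ff\,d\mu=\lambda\int f\,d\mu$ for all $f\in C_c(U)$. It is \emph{extremal} if the only $\lambda$-eigenmeasures it dominates are its multiples. It \emph{lives} on $B$ if $\mu(X_A\setminus B)=0$. An \emph{$e^{\beta F}$-conformal} measure is a $1$-eigenmeasure of $-\beta F$.
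\end{definition}

By the Riesz representation theorem, the eigenmeasure equation is equivalent to the validity, for every symbol $j$, of
\begin{equation}\label{eq:conf}
\mu(jB)=\lambda^{-1}\int_Be^{F(jx)}\,d\mu(x)\qquad\text{for all Borel } B\subseteq D_j.
\end{equation}
If \eqref{eq:conf} holds for the symbols of a word $w$ of length $n$, then
\begin{equation}\label{eq:confw}
\mu(wB)=\lambda^{-n}\int_Be^{F_n(wx)}\,d\mu(x)\qquad\text{for all Borel } B\subseteq D_w.
\end{equation}
Hence preimages of null sets are null. Also, the restriction of an eigenmeasure to an \emph{invariant} Borel set $E$, meaning $\sigma^{-1}E=E\cap U$, is zero or an eigenmeasure.

\begin{lemma}\label{lem:harnack}
Let $w$ be a word of length $n$ which begins with $a$ and ends with $j$. Suppose that a Borel measure $\mu$ satisfies \eqref{eq:conf}, with $\ge$ in place of $=$, for the symbols of $w$. Then
\[
\mu(C_a)\ge c_w\,\mu(D_j),\qquad c_w:=\lambda^{-n}\exp\Big(\min_{C_w}F_n\Big)>0.
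\]
If $\mu\ne0$ satisfies this weak form of \eqref{eq:conf} for all symbols, then $\mu$ has full support, and $\mu$ is Radon as soon as $\mu(C_1)<\infty$.
\end{lemma}

\begin{proof}
Iteration gives \eqref{eq:confw} with $\ge$, and we take $B=D_j$. Since $A$ is irreducible and the open sets $D_j$ cover $X_A$, we get the assertion about finiteness and the positivity of every $\mu(C_a)$. Every $D_w$ contains some $C_a$, so all cylinders have positive measure. By (X1) and (X2), so do all non-empty open sets.
\end{proof}

\subsection{Pressure and regularity}

Call a finite set $S\subset\N$ \emph{irreducible} if any two of its symbols, equal or not, are joined by a path of positive length inside $S$. Every finite set is contained in a finite irreducible one. Let $W_n(S)$ be the set of words of length $n$ over $S$. Let $P_S(F)$ be the topological pressure of $F$ on the compact subshift $\Sigma_S=\Sigma_A\cap S^{\N_0}$, that is, the exponential growth rate of $\sum_{w\in W_n(S)}\exp\max_{C_w\cap\Sigma_S}F_n$. It increases with $S$, is Lipschitz in $F$, and is at least the mean of $F$ over any periodic orbit in $\Sigma_S$; see \cite[Chapter 9]{Wa}. As in \cite{Sa1,MU,FFY}, we consider
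\[
P_*(F):=\sup\{P_S(F):S\text{ finite and irreducible}\}\in(-\infty,\infty].
\]

\begin{lemma}\label{lem:finite}
Let $S$ be finite and irreducible, and put $\underline Z_n(S)=\sum_{w\in W_n(S)}\exp\min_{C_w}F_n$.
\begin{itemize}
\item[(i)] The oscillation of $F_n$ on $C_w$ is $o(n)$, uniformly in $w\in W_n(S)$. Therefore $\frac1n\log\underline Z_n(S)\to P_S(F)$.
\item[(ii)] There is a probability $\nu$ living on $\Sigma_S$ which satisfies \eqref{eq:conf} with $\lambda=e^{P_S(F)}$ for every $j\in S$. Moreover, $\nu(C_j)>0$ for $j\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\delta_k<\infty$ be the largest oscillation of $F$ on a cylinder $C_w$ with $w\in W_k(S)$. Any sequence of words $w^k\in W_k(S)$ has a subsequence converging symbolwise to a point $z\in\Sigma_S$. By (X2) and the continuity of $F$ at $z$, the oscillation of $F$ on $C_{w^k}$ tends to zero along this subsequence. Thus $\delta_k\to0$. The oscillation of $F_n$ on $C_w$ is at most $\delta_1+\dots+\delta_n=o(n)$.

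(ii) This is classical. Let $L$ be the Ruelle operator on $C(\Sigma_S)$. The Schauder-Tychonoff theorem, applied to $\nu\mapsto L^*\nu/\int L1\,d\nu$, gives a probability satisfying \eqref{eq:conf} for $j\in S$ and some $\lambda>0$. By Lemma \ref{lem:harnack}, $\nu(C_j)>0$ and hence $\nu(D_j)>0$ for all $j\in S$. Now \eqref{eq:confw} and (i) give $1=\sum_{w\in W_n(S)}\nu(C_w)=\lambda^{-n}\underline Z_n(S)e^{o(n)}$. So $\lambda=e^{P_S(F)}$.
\end{proof}

The partition functions at a symbol $a$ and at a point $x\in X_A$ are
\[
Z_n(F,[a])=\sum_{\sigma^ny=y,\ y_0=a}e^{F_n(y)},\qquad Z_n(F,x)=\sum_{\sigma^ny=x}e^{F_n(y)}.
\]
Their upper exponential growth rates are the \emph{Gurevich pressure} $P_G(F)$ and the \emph{Denker-Yuri pressure} $P(F,x)$. The Gurevich entropy is $h_G=P_G(0)$.

\begin{definition}
A potential $F$ has \emph{local bounded distortion} if, for every symbol $a$,
\[
K_a:=\sup\big\{|F_n(wx)-F_n(wy)|:\ x,y\in C_a,\ wa\text{ admissible},\ n=|w|\big\}<\infty.
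\]
\end{definition}

Let $\Var_k$ denote the supremum of the oscillations on cylinders of length $k$. Then $K_a\le\sup_n\Var_{n+1}F_n$. So the condition follows from summable variations, from Walters' condition, and from \emph{uniform bounded distortion}, which means $\sup_n\Var_nF_n<\infty$.

\section{Existence of eigenmeasures}\label{sec:existence}

\subsection{The set of eigenvalues}

\begin{theorem}\label{thm:main}
Let $A$ be irreducible, $F:U\to\R$ continuous and $\lambda>0$. A $\lambda$-eigenmeasure exists if and only if $\log\lambda\ge P_*(F)$.
\end{theorem}

\begin{proof}
Let $\mu$ be a $\lambda$-eigenmeasure and let $S$ be finite and irreducible. By \eqref{eq:confw},
\[
\infty>\sum_{j\in S}\mu(C_j)\ge\sum_{w\in W_n(S)}\mu(C_w)\ge\lambda^{-n}\,\underline Z_n(S)\,\min_{j\in S}\mu(D_j).
\]
The minimum is positive by Lemma \ref{lem:harnack}. Hence $\log\lambda\ge P_S(F)$ by Lemma \ref{lem:finite}(i).

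Conversely, let $\log\lambda\ge P_*(F)$. For each $k$ choose a finite irreducible set $S_k\supseteq\{1,\dots,k\}$. The function
\[
t\longmapsto P_{S_k}(F+t\one_{C_k})
\]
is continuous and is at most $\log\lambda$ at $t=0$. It tends to infinity with $t$, because some periodic orbit in $\Sigma_{S_k}$ visits the symbol $k$. So it takes the value $\log\lambda$ at some $t_k\ge0$. Apply Lemma \ref{lem:finite}(ii) to $F+t_k\one_{C_k}$, and rescale the resulting measure $\nu_k$ so that $\nu_k(C_1)=1$. The perturbation vanishes on $C_j$ for $j\ne k$. Therefore $\nu_k$ satisfies \eqref{eq:conf}, for the potential $F$ and the number $\lambda$, for every $j<k$.

Fix $j$ and a word $w$ from $1$ to $j$. Once $k$ exceeds all the symbols of $w$, Lemma \ref{lem:harnack} gives $\nu_k(D_j)\le c_w^{-1}$. The sets $D_j$ form an open cover, so the measures $\nu_k$ are uniformly bounded on each compact set. Hence a subsequence converges vaguely to a Radon measure $\mu$. As $C_1$ is compact and open, $\mu(C_1)=1$.

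A function $f\in C_c(U)$ is supported in finitely many $C_j$. Thus $\int L_Ff\,d\nu_k=\lambda\int f\,d\nu_k$ for all large $k$. Both $f$ and $L_Ff$ belong to $C_c(X_A)$, so the equality passes to $\mu$.
\end{proof}

Continuity cannot be omitted: \cite[Section 7]{BEFR} exhibits a discontinuous potential of finite pressure on the renewal shift without eigenmeasures.

\begin{corollary}\label{cor:kms}
Let $X_A$ be compact, $F$ any potential and $\beta>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $P_*(-\beta F)\le0$;
\item[(ii)] there is an $e^{\beta F}$-conformal probability;
\item[(iii)] the $C^*$-algebra of the Renault-Deaconu groupoid of $(X_A,\sigma)$ has a KMS$_\beta$ state for the dynamics induced by $F$.
\end{itemize}
\end{corollary}

\begin{proof}
Radon measures on $X_A$ are finite, so (i) and (ii) are equivalent by Theorem \ref{thm:main}. The conformal measures are the quasi-invariant measures for the cocycle of $F$ \cite[Section 5.1]{BEFR}. Every quasi-invariant probability defines a KMS$_\beta$ state, and every KMS$_\beta$ state restricts to such a probability on $X_A$ \cite[II.5.4]{Re}.
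\end{proof}

\subsection{Pressures on GCMS}

The eigenmeasure just constructed allows us to compare the three pressures.

\begin{theorem}\label{thm:pressure}
Let $F$ be a potential.
\begin{itemize}
\item[(i)] If $F$ has local bounded distortion, then $P_G(F)=P_*(F)$.
\item[(ii)] If $X_A$ is compact, then $P_*(F)=\min_{x\in X_A}P(F,x)$, and the minimum is attained on a dense set.
\item[(iii)] If both hypotheses hold, then $P(F,x)=P_G(F)$ for every $x\in U$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $x\in D_a$ and let $S\ni a$ be finite and irreducible. By adding boundedly many symbols of $S$, we can turn any $w\in W_n(S)$ into a word ending in $a$, and also into a loop at $a$. Since $F$ is bounded on $\bigcup_{j\in S}C_j$, there are $C$ and $\ell$, independent of $n$, such that
\[
\underline Z_n(S)\le C\sum_{m=0}^{\ell}Z_{n+m}(F,x),\qquad \underline Z_n(S)\le C\sum_{m=0}^{\ell}Z_{n+m}(F,[a]).
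\]
So $P_*(F)\le P(F,x)$ for all $x$, and $P_*(F)\le P_G(F)$. For the opposite inequalities we may assume that $\lambda:=e^{P_*(F)}$ is finite. Let $\mu$ be a $\lambda$-eigenmeasure.

(i) Sum \eqref{eq:confw} with $B=C_a$ over the words $w$ of length $n$ which begin with $a$ and can be followed by $a$. We get $\mu(C_a)\ge\lambda^{-n}e^{-K_a}Z_n(F,[a])\,\mu(C_a)$. Hence $P_G(F)\le\log\lambda$.

(ii) By \eqref{eq:confw}, $\int Z_n(F,x)\,d\mu(x)\le\lambda^n\mu(X_A)$. So $\sum_nn^{-2}\lambda^{-n}Z_n(F,x)$ is finite almost everywhere. Therefore $P(F,x)\le\log\lambda$ on a set of full measure, and this set is dense.

(iii) For $x\in C_a$ we have $\mu(C_a)Z_n(F,x)\le e^{K_a}\int_{C_a}Z_n(F,y)\,d\mu(y)\le e^{K_a}\lambda^n\mu(X_A)$.
\end{proof}

In particular, on every compact GCMS the gauge action ($F\equiv1$) has a KMS$_\beta$ state if and only if $\beta\ge h_G$.

\section{Classification of eigenmeasures}\label{sec:class}

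Fix $F$ and $\lambda\ge e^{P_*(F)}$. The space $X_A$ is the disjoint union of three invariant Borel sets: the set $Y_A$, the set $\rec$ of sequences in which some symbol occurs infinitely often, and $\esc=\Sigma_A\setminus\rec$.

\subsection{Green measures}

For $x\in X_A$ put
\[
G_x=\sum_{n\ge0}\lambda^{-n}\sum_{\sigma^ny=x}e^{F_n(y)}\delta_y.
\]
Separating the term $n=0$, we obtain
\begin{equation}\label{eq:green}
G_x(jB)=\delta_x(jB)+\lambda^{-1}\int_Be^{F(jy)}\,dG_x(y),\qquad B\subseteq D_j.
\end{equation}
So Lemma \ref{lem:harnack} applies to $G_x$. If $\mu$ is a $\lambda$-eigenmeasure, summing \eqref{eq:confw} over all words gives
\begin{equation}\label{eq:dual}
\int_BG_x(E)\,d\mu(x)=\sum_{n\ge0}\mu(E\cap\sigma^{-n}B)\qquad\text{for all Borel } B,E\subseteq X_A.
\end{equation}
The next proposition restates, for Radon measures, the description by $Y_A$-families in \cite[Section 6]{BEFR}.

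\begin{proposition}\label{prop:Y}
The map $\rho\mapsto\int G_\xi\,d\rho(\xi)$ is a bijection from the non-zero Borel measures on $\E$ with $\int G_\xi(C_1)\,d\rho(\xi)<\infty$ onto the $\lambda$-eigenmeasures living on $Y_A$. The extremal ones are the multiples of those $G_\xi$, $\xi\in\E$, which are Radon.
\end{proposition}

\begin{proof}
For $\xi\in\E$ the Dirac term in \eqref{eq:green} vanishes. So $\int G_\xi\,d\rho$ satisfies \eqref{eq:conf}, and it is Radon by Lemma \ref{lem:harnack}. Its restriction to $\E$ is $\rho$. Conversely, \eqref{eq:dual} with $B=\E$ shows that an eigenmeasure $\mu$ living on $Y_A$ equals $\int_\E G_\xi\,d\mu(\xi)$. The bijection is linear, so extremal eigenmeasures correspond to point masses.
\end{proof}

\begin{definition}
Let $F$ have local bounded distortion. We call $F$ \emph{$\lambda$-recurrent} if $\sum_n\lambda^{-n}Z_n(F,[1])=\infty$, and \emph{$\lambda$-transient} otherwise.
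\end{definition}

For $\lambda>e^{P_G(F)}$ the potential is always $\lambda$-transient. For $\lambda=e^{P_G(F)}$ these are Sarig's notions of recurrence and transience.

\begin{lemma}\label{lem:green}
Let $F$ have local bounded distortion. If $F$ is $\lambda$-recurrent, then $G_x(C_1)=\infty$ for all $x\in X_A$. If $F$ is $\lambda$-transient, then $G_x$ is Radon for all $x\in U$, and $x\mapsto G_x(C_b)$ is bounded on $C_a$ for all symbols $a,b$.
\end{lemma}

\begin{proof}
The definitions give three estimates.
\begin{itemize}
\item For $x\in C_1$, the number $G_x(C_1)$ is within a factor $e^{K_1}$ of $1+\sum_{n\ge1}\lambda^{-n}Z_n(F,[1])$.
\item For $|w|=n$ and $x\in D_w$, we have $G_{wx}\le\lambda^ne^{-F_n(wx)}G_x$.
\item For $x,y\in C_a$, we have $G_x(C_b)\le e^{K_a}G_y(C_b)$.
\end{itemize}
Every point has an iterated preimage in every $C_a$. In the recurrent case the first two estimates therefore prove the claim. In the transient case $G_x$ is Radon for $x\in C_1$, by the first estimate and Lemma \ref{lem:harnack}. By the second, it is Radon at some point of each $C_a$, and the third finishes the proof.
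\end{proof}

\subsection{Recurrent and transient potentials}

\begin{theorem}\label{thm:class}
Let $F$ have local bounded distortion and let $\lambda\ge e^{P_G(F)}$.
\begin{itemize}
\item[(i)] If $F$ is $\lambda$-recurrent, there is exactly one $\lambda$-eigenmeasure on $X_A$ up to scalars. It lives on $\rec$.
\item[(ii)] If $F$ is $\lambda$-transient, every $\lambda$-eigenmeasure vanishes on $\rec$. The measure $G_\xi$, $\xi\in\E$, is an extremal $\lambda$-eigenmeasure whenever the root of $\xi$ is finite. If $X_A$ is $s$-compact and $F$ has uniform bounded distortion, this holds for all $\xi\in\E$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Existence follows from Theorems \ref{thm:main} and \ref{thm:pressure}(i). Let $\mu$ be any $\lambda$-eigenmeasure. Let $B$ be the set of points of $C_1$ whose stem contains the symbol $1$ only once. The sets $\sigma^{-n}B$ are disjoint, so \eqref{eq:dual} gives $\int_BG_x(C_1)\,d\mu\le\mu(C_1)<\infty$. By Lemma \ref{lem:green}, $\mu(B)=0$.

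Let $\Omega\supseteq\E$ be the set of points whose stem does not contain $1$. If $w$ is a shortest word from $1$ to $j$, then $w(\Omega\cap D_j)\subseteq B$. So $\mu(\Omega\cap D_j)=0$ by \eqref{eq:confw}. Thus $\Omega$ and all its preimages are null, and almost every point contains $1$ infinitely often.

Now let $\mu$ and $\nu$ be $\lambda$-eigenmeasures with $\mu(C_1)=\nu(C_1)=1$. By \eqref{eq:confw}, $\mu(C_{w1})\le e^{K_1}\nu(C_{w1})$ for every word $w1$. Given an open set $V$, consider the words ending in $1$ whose cylinder lies in $V$ and which have no shorter prefix with these two properties. Their cylinders are disjoint, and by (X2) and the previous paragraph they cover $V$ up to a $\mu$-null set. Hence $\mu(V)\le e^{K_1}\nu(V)$. By outer regularity,
\begin{equation}\label{eq:compare}
\mu\le e^{K_1}\nu.
\end{equation}
Let $c\le1$ be the largest number with $c\mu\le\nu$. If $\nu-c\mu\neq0$, it is an eigenmeasure with mass $1-c>0$ on $C_1$. Then \eqref{eq:compare} gives $\nu-c\mu\ge(1-c)e^{-K_1}\mu$, which contradicts the choice of $c$. So $\nu=c\mu$ and $c=1$.

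(ii) By \eqref{eq:dual} and Lemma \ref{lem:green}, $\sum_n\mu(C_b\cap\sigma^{-n}C_a)<\infty$ for all $a,b$. The Borel-Cantelli lemma gives $\mu(\rec)=0$.

Let $R$ be the root of $\xi$. By Proposition \ref{prop:Y} it suffices to show that $G_\xi(C_1)<\infty$. If $R$ is finite, then $G_\xi(C_1)=\lambda^{-1}\sum_{i\in R}e^{F(i\xi)}G_{i\xi}(C_1)$ is finite by Lemma \ref{lem:green}. Suppose instead that $R\subseteq\bigcup_{j\in I}s_A(j)$ with $I$ finite, and that $K=\sup_n\Var_nF_n<\infty$. Choose $x^j\in C_j$ for $j\in I$. Every word ending in $R$ can be followed by some $x^j$. Hence $G_\xi(C_1)\le e^K\sum_{j\in I}G_{x^j}(C_1)<\infty$.
\end{proof}

Under the hypotheses of \cite{BEFR} we obtain a criterion which includes the case of zero pressure.

\begin{corollary}\label{cor:critical}
Let $X_A$ be compact and $s$-compact, and let $F$ have uniform bounded distortion. If $\sum_nZ_n(-\beta F,[1])<\infty$, every $Y_A$-family carries an $e^{\beta F}$-conformal probability. If the series diverges, no such probability charges $Y_A$.
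\end{corollary}

\begin{proof}
If the series converges, apply Theorem \ref{thm:class}(ii) with $\lambda=1$. If it diverges, either $P_G(-\beta F)>0$ and there is no conformal measure, or Theorem \ref{thm:class}(i) applies.
\end{proof}

When $F\ge0$ the series is monotone in $\beta$, so a single threshold separates absence from existence, as expected in \cite[Section 8, item 5]{BEFR}. For the gauge potential at $\beta=h_G$, all conformal probabilities live on $\Sigma_A$ if and only if the zero potential is recurrent.

\subsection{Escaping eigenmeasures}

It remains to describe the extremal eigenmeasures living on $\esc$. We use the martingale argument of Martin boundary theory. For locally compact shifts see \cite{Sh}, and for potentials of one edge see \cite{Th3}. For $x\in\esc$ and $N\ge x_0$, let $\pi_N(x)=\sigma^\tau x$, where $\tau$ is the last index with $x_\tau\le N$.

\begin{proposition}\label{prop:martin}
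Let $F$ have local bounded distortion, and let $\mu$ be an extremal $\lambda$-eigenmeasure living on $\esc$, with $\mu(C_1)=1$. For $\mu$-almost every $x\in C_1$, the measures $G_{\pi_N(x)}/G_{\pi_N(x)}(C_1)$ converge vaguely to $\mu$ as $N\to\infty$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:class}(i), $F$ is $\lambda$-transient, so these measures are Radon. Fix $M$ and consider the finite measure space $Q=\esc\cap\bigcup_{j\le M}C_j$. Let $N\ge M$ and let $B\subseteq\pi_N(Q)$ be Borel. In $Q$, the set $\pi_N^{-1}B$ is the disjoint union of the sets $\sigma^{-n}B$. So \eqref{eq:dual} shows that the conditional expectation, given $\pi_N$, of a bounded function $f$ on $Q$ is
\[
G_{\pi_N(x)}(f)\big/G_{\pi_N(x)}(Q).
\]
The $\sigma$-algebras generated by the $\pi_N$ decrease, since $\pi_{N+1}=\pi_{N+1}\circ\pi_N$. If $\sigma^mx=\sigma^ny$, then $\pi_N(x)=\pi_N(y)$ for large $N$. Hence a set which belongs to all these $\sigma$-algebras is the trace on $Q$ of an invariant Borel set. By extremality it is null or conull. The backward martingale theorem now shows that the displayed ratio tends to $\mu(f)/\mu(Q)$ almost everywhere.

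Divide by the same limit for $f=\one_{C_1}$, and let $f$ run through a countable dense subset of each $C(C_j)$. For almost every $x\in C_1$ we obtain the required convergence on all of $C_c(U)$. Finally, given $g\in C(D_j)$, define $f\in C(C_j)$ by $f(jy)=\lambda e^{-F(jy)}g(y)$. Then $\mu(f)=\mu(g)$, and \eqref{eq:green} gives $G_z(f)=G_z(g)$ for $z\notin C_j$. This applies to $z=\pi_N(x)$ for large $N$. Every element of $C_c(X_A)$ is a finite sum of such functions $g$.
\end{proof}

\section{Length-type phase transitions}\label{sec:length}

We first record a way of prescribing an eigenmeasure.

\begin{lemma}\label{lem:markov}
For each symbol $i$ choose a successor $\theta(i)$ and numbers $\varepsilon_i\in(0,1]$ and $m_i>0$. Assume that $M_i:=\sum_jA(i,j)m_j<\infty$ for all $i$, and consider the stochastic matrix
\[
p(i,j)=(1-\varepsilon_i)\one_{\{j=\theta(i)\}}+\varepsilon_iA(i,j)\,m_j/M_i.
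\]
Define $e^F=m_i\,p(i,\theta(i))/m_{\theta(i)}$ on $C_{i\theta(i)}$ and $e^F=\varepsilon_im_i/M_i$ on the rest of $C_i$. Then $F$ is a potential with local bounded distortion. The Markov measure $\mu$ on $\Sigma_A$ with initial weights $m$ and transition matrix $p$ is a $1$-eigenmeasure. In particular, $P_G(F)\le0$.
\end{lemma}

\begin{proof}
The function $F$ is locally constant on $U$, and $e^F=m_ip(i,j)/m_j$ on every $C_{ij}$. So $K_a=0$ for all $a$, and \eqref{eq:conf} holds on cylinders. The measure is Radon because $\mu(D_i)=M_i$. The last assertion follows from Theorems \ref{thm:main} and \ref{thm:pressure}(i).
\end{proof}

\subsection{Matrices without rays}

A \emph{ray} is a point of $\Sigma_A$ whose symbols are pairwise distinct. For potentials of one edge on a graph, the implication (i)$\Rightarrow$(ii) below is contained in \cite[Section 2]{Th3}.

\begin{theorem}\label{thm:ray}
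For an irreducible matrix $A$, the following are equivalent:
\begin{itemize}
\item[(i)] $A$ has no ray;
\item[(ii)] for every $F$ with local bounded distortion and every $\lambda\ge e^{P_G(F)}$, the $\lambda$-eigenmeasures live on $\Sigma_A$ if $F$ is $\lambda$-recurrent, and on $Y_A$ if $F$ is $\lambda$-transient.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $x\in\esc$. Let $n_0$ be the last occurrence of the symbol $x_0$, and let $n_{k+1}$ be the last occurrence of the symbol $x_{n_k+1}$. Then $(x_{n_k})_k$ is a ray. So (i) implies $\esc=\emptyset$, and (ii) follows from Theorem \ref{thm:class}.

Conversely, let $z$ be a ray. Apply Lemma \ref{lem:markov} with $m_j=2^{-j}$, $\theta(z_n)=z_{n+1}$ and $\varepsilon_{z_n}=2^{-n-2}$, the other choices being arbitrary. Then $\mu(\{z\})\ge m_{z_0}\prod_n(1-2^{-n-2})>0$. By Theorem \ref{thm:class}(i), $F$ is $1$-transient. But $\mu$ lives on $\Sigma_A$, so (ii) fails.
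\end{proof}

Thus, when there is no ray, Theorem \ref{thm:class}(i) and Proposition \ref{prop:Y} list all the eigenmeasures.

\subsection{Renewal shift}

Here $A(1,n)=A(n+1,n)=1$ for all $n$, and the other entries are zero. The space $X_A$ is compact and there is no ray. The set $\E$ consists of one point $\xi^0$, with root $\{1\}$, and $h_G=\log2$. The results of \cite[Section 7.1]{BEFR} for the potential $\log x_0-\log(x_0+1)$ extend as follows.

\begin{corollary}\label{cor:renewal}
On the renewal shift, let $F$ be bounded above and have local bounded distortion. For each $\beta>0$, the potential $\beta F$ has exactly one probability eigenmeasure $\mu_\beta$ with eigenvalue $e^{P_G(\beta F)}$. It lives on $\Sigma_A$ if $\beta F$ is recurrent and on $Y_A$ if $\beta F$ is transient. The map $\beta\mapsto\mu_\beta$ is weak$^*$ continuous.
\end{corollary}

\begin{proof}
We have $P_G(\beta F)\le\log2+\beta\sup F$. Existence, uniqueness and localization follow from Theorems \ref{thm:main}, \ref{thm:class} and \ref{thm:ray} and Proposition \ref{prop:Y}. The function $\beta\mapsto P_G(\beta F)$ is finite and convex, hence continuous. If $\beta_k\to\beta$, then $L_{\beta_kF}f\to L_{\beta F}f$ uniformly for $f\in C_c(U)$. So every weak$^*$ cluster point of $(\mu_{\beta_k})$ is a probability eigenmeasure of $\beta F$ with eigenvalue $e^{P_G(\beta F)}$, and it equals $\mu_\beta$.
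\end{proof}

\begin{example}[Convergence from $\Sigma_A$ to $Y_A$]
Let $a_0=1$ and $a_n=c/(n\log^2(n+1))$, with $c>0$ so small that $\sum_{n\ge1}a_n<1$. Put $F(x)=\log(a_{x_0}/a_{x_0-1})\le0$. There is one first-return loop at $1$ of each length $n$, and its weight for $\beta F$ is $a_n^\beta$. Hence $\sum_n\lambda^{-n}Z_n(\beta F,[1])$ converges exactly when $\sum_{n\ge1}a_n^\beta\lambda^{-n}<1$.

For $\beta<1$ the last series equals $1$ at some $\lambda>1$, so $\beta F$ is recurrent. For $\beta\ge1$ the pressure is zero and $\beta F$ is transient. As $\beta\uparrow1$, the measures $\mu_\beta$, which live on $\Sigma_A$, converge to $\mu_1$, which lives on $Y_A$. This answers the last question in \cite[Section 8, item 6]{BEFR}.
\end{example}

\begin{example}[A potential without bounded distortion]\label{ex:wild}
Every point of $C_j$ has the form $j(j-1)\cdots1\,y$. Put $F=2$ at this point if $y\notin C_1\cup\dots\cup C_{2j}$, and $F=0$ otherwise. Then $F$ is continuous.

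A point of $\Sigma_A$ is a concatenation of blocks $k(k-1)\cdots1$. The block preceding a block of length $k$ contributes less than $k$ to the Birkhoff sums. So $F_n\le n+O(1)$ on each $\Sigma_S$, and $P_*(F)\le1+\log2<2$. On the other hand, the preimage $n(n-1)\cdots1\,\xi^0$ shows that $Z_n(F,\xi^0)\ge e^{2n}$. Thus $P(F,\xi^0)>P_*(F)$.

For every $\lambda\in[e^{P_*(F)},e^2]$ there is a $\lambda$-eigenmeasure by Theorem \ref{thm:main}. It lives on $\Sigma_A=\rec$ by Proposition \ref{prop:Y}. So Theorems \ref{thm:class} and \ref{thm:ray} need a hypothesis on distortion, although Theorem \ref{thm:main} does not.
\end{example}

\subsection{The role of compactness and $s$-compactness}

Compactness is what makes the critical eigenmeasure finite, and $s$-compactness is what guarantees a measure on each $Y_A$-family.

\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[(i)] If $X_A$ is not compact, there is a potential with local bounded distortion and $P_G(F)=0$ all of whose $1$-eigenmeasures are infinite.
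\item[(ii)] If $X_A$ is compact but not $s$-compact, there are $\xi\in\E$ and a potential depending only on the first symbol such that $P_G(F)\le0$ and $P(F,\xi)=\infty$. The family of $\xi$ carries no eigenmeasure, for any $\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For each $k$, infinitely many symbols have no predecessor in $\{1,\dots,k\}$, since otherwise $X_A$ would be compact. Choose $j_1<j_2<\cdots$ with $A(i,j_k)=0$ for $i\le k$. Let $m_{j_k}=1$, and let $m_j=2^{-j}$ for the other symbols. Then every $M_i$ is finite. For $i\ne1$ let $\theta(i)$ be the next symbol on a shortest path from $i$ to $1$, and let $\varepsilon_i=2^{-i-1}$ for all $i$.

From any state, the chain of Lemma \ref{lem:markov} reaches $1$ with probability at least $1-\sum_i\varepsilon_i=1/2$. So the chain is recurrent and $\mu$ lives on $\rec$. By Theorem \ref{thm:class}, $F$ is $1$-recurrent, $P_G(F)=0$, and $\mu$ is unique up to scalars. Its mass is $\sum_jm_j=\infty$.

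(ii) Let $\xi$ have a root $R$ which is not covered by finitely many sets $s_A(j)$. Then $R\setminus\bigcup_{j\le N}s_A(j)$ is infinite for every $N$. Starting from $i_0=0$, choose $i_k\in R$ with $i_k>i_{k-1}$ and with all successors of $i_k$ larger than $i_{k-1}$. Let $m_{i_k}=2^{-i_{k-1}}$, and let $m_j=2^{-j}$ for the other symbols. Then
\[
M_{i_k}\le\sum_{j>i_{k-1}}m_j\le3m_{i_k}.
\]
Lemma \ref{lem:markov} with $\varepsilon_i\equiv1$ gives a potential with $P_G(F)\le0$ which equals $\log(m_i/M_i)$ on $C_i$. So $e^F\ge1/3$ on each $C_{i_k}$, and $Z_1(F,\xi)=\infty$. Thus $G_\xi$ is infinite for every $\lambda$. By compactness, every point has a preimage in a fixed finite union of cylinders $C_j$. Therefore $Z_n(F,\xi)=\infty$ for all $n\ge1$.
\end{proof}

\section{The gauge potential}\label{sec:gauge}

An $e^\beta$-conformal measure is an $e^\beta$-eigenmeasure of the zero potential. With $t=e^{-\beta}$, the condition reads $\mu(jB)=t\mu(B)$. We study the set
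\[
\Delta(A):=\{\beta\in\R:\text{ some $e^\beta$-conformal probability lives on }\Sigma_A\}.
\]
Recall that a subset of $\R$ is \emph{analytic} if it is empty or a continuous image of $\N^\N$. Borel subsets of analytic sets are analytic, projections of Borel subsets of Polish spaces are analytic, and not every analytic set is Borel \cite[Section 14]{Ke}.

\begin{lemma}\label{lem:vector}
Let $X_A$ be compact, and suppose that the zero potential is $e^\beta$-transient. Then $\beta\in\Delta(A)$ if and only if there is a non-zero summable vector $u\ge0$, indexed by the symbols $i\ne1$, such that
\begin{equation}\label{eq:harm}
u_i=t\sum_{j\ne1}A(i,j)u_j\qquad(i\ne1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of sequences in $\Sigma_A$ which avoid the symbol $1$. A conformal probability $\mu$ living on $\Sigma_A$ lives on $\esc\subseteq\bigcup_n\sigma^{-n}\Omega$, by Theorem \ref{thm:class}(ii). Hence $\mu(\Omega)>0$, and $u_i=\mu(C_i\cap\Omega)$ is the required vector.

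Conversely, given $u$, Kolmogorov's theorem yields a finite measure $\nu$ on $\Omega$ with $\nu(C_w)=t^{n-1}u_{w_{n-1}}$ for the words $w$ of length $n$ which avoid $1$. It satisfies \eqref{eq:conf} for $j\ne1$. Let $w_*$ denote the push-forward by $x\mapsto wx$, and put
\[
\mu=\nu+\sum_{w\text{ ending in }1}t^{|w|}\,w_*(\nu|_{D_1}).
\]
Splitting off the first symbol of $w$ shows that $\mu$ satisfies \eqref{eq:conf} for every $j$. For $x\in C_1$, the sum of the coefficients $t^{|w|}$ equals $t\,G_x(X_A)$, which is finite by Lemma \ref{lem:green}. So $\mu$ can be normalized.
\end{proof}

\begin{theorem}\label{thm:analytic}
\begin{itemize}
\item[(i)] For every irreducible $A$, the set $\Delta(A)$ is an analytic subset of $[h_G,\infty)$.
\item[(ii)] Let $0<h<\infty$ and let $\Delta\subseteq[h,\infty)$ be analytic. There is a topologically mixing $A$, with $X_A$ compact and $s$-compact, such that $h_G=h$ and $\Delta(A)=\Delta$. Moreover, $Y_A\neq\emptyset$, and each $Y_A$-family carries an $e^\beta$-conformal probability for every $\beta\ge h$.
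\end{itemize}
\end{theorem}

\begin{proof}
(i) The inclusion follows from Theorems \ref{thm:main} and \ref{thm:pressure}(i). The probabilities on $X_A$ form a Polish space. The pairs $(\beta,\mu)$ for which $\mu$ is an $e^\beta$-conformal probability form a closed set, and $\mu(Y_A)=0$ is a Borel condition. So $\Delta(A)$ is the projection of a Borel set.

(ii) We first build an acyclic graph $\Gamma$ which detects $\Delta$. Then we make it irreducible by adding long return paths, a device used in \cite{Th2}. If $\Delta=\emptyset$, let $\Gamma$ be empty and go to Step 3.

\smallskip\noindent\emph{Step 1: the graph $\Gamma$.}
Write $\Delta$ as a countable union of non-empty bounded analytic sets and parametrize each of them. This gives a continuous surjection $\varphi:\N^\N\to\Delta$ which is bounded on each set where the first coordinate is fixed.

A \emph{node} is a finite sequence $v$ of natural numbers, possibly empty. Let $[v]\subseteq\N^\N$ be the set of its infinite extensions. If $v$ has length $m\ge1$, let $v'$ be obtained by deleting its last entry, and set
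\[
p_v=\inf\varphi([v])-\frac h{2m}>0,\qquad q_v=\sup\varphi([v])+\frac h{2m}.
\]
Start with $L_\emptyset=0$ and $N_\emptyset=1$. Recursively choose an integer $L_v\ge\max\{m^2,L_{v'}+2\}$ with $e^{L_vq_v}\ge N_{v'}$, and put
\[
d_v=\lceil e^{L_vq_v}/N_{v'}\rceil,\qquad N_v=d_vN_{v'},\qquad b_v=N_v\lceil e^{L_vp_v}\rceil.
\]
Then $e^{L_vq_v}\le N_v\le2e^{L_vq_v}$.

A \emph{funnel} into $v$, of width $d$ and depth $\ell\ge1$, consists of a directed path of $\ell-1$ new vertices leading to $v$, together with $d$ further new vertices, its \emph{mouth}. Each vertex of the mouth has one edge to the first vertex of the path, or to $v$ if $\ell=1$. So the mouth is at distance $\ell$ from $v$. The graph $\Gamma$ consists of all the nodes and of two funnels into each node $v\ne\emptyset$:
\begin{itemize}
\item a \emph{main} funnel of width $d_v$ and depth $L_v-L_{v'}-1$, with an edge from $v'$ to each vertex of its mouth;
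\item a \emph{side} funnel of width $b_v$ and depth $2L_v$.
\end{itemize}
Only finitely many paths of $\Gamma$ end at any given vertex.

\smallskip\noindent\emph{Step 2: summable vectors on $\Gamma$.}
Let $\beta\ge h$ and $t=e^{-\beta}$. We claim that the system $u_i=t\sum_{i\to j}u_j$ on $\Gamma$ has a non-zero summable solution $u\ge0$ if and only if $\beta\in\Delta$.

At a funnel vertex at distance $k$ from its node $v$, the equations force the value $t^ku_v$. Put $\nu_v=N_vt^{L_v}u_v$. The equation at a node then says that $\nu_v$ is the sum of the values of $\nu$ at the children of $v$. So the non-negative solutions correspond to the finite Borel measures $\nu$ on $\N^\N$, through $\nu([v])=\nu_v$.

The main mouths contribute $t^{-1}\sum_vu_v$ to the sum of $u$, and the paths of the funnels contribute at most $\frac{2t}{1-t}\sum_vu_v$. Hence $u$ is summable if and only if
\[
\sum_{v\ne\emptyset}(1+b_vt^{2L_v})\,u_v=\sum_{v\ne\emptyset}\nu([v])\Big(\frac{e^{L_v\beta}}{N_v}+\lceil e^{L_vp_v}\rceil e^{-L_v\beta}\Big)<\infty.
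\]
The last bracket is within a factor $2$ of
\[
\rho_v(\beta):=e^{L_v(\beta-q_v)}+e^{L_v(p_v-\beta)}.
\]
Writing $\alpha|m$ for the first $m$ entries of $\alpha$, we see that $u$ is summable if and only if
\begin{equation}\label{eq:test}
\int_{\N^\N}\sum_{m\ge1}\rho_{\alpha|m}(\beta)\,d\nu(\alpha)<\infty.
\end{equation}
If $\beta=\varphi(\alpha)$, then $\rho_{\alpha|m}(\beta)\le2e^{-hm/2}$, and $\nu=\delta_\alpha$ satisfies \eqref{eq:test}. Suppose now that $\beta\notin\Delta$. For every $\alpha$, both $p_{\alpha|m}$ and $q_{\alpha|m}$ tend to $\varphi(\alpha)\ne\beta$. Hence $\rho_{\alpha|m}(\beta)\ge1$ for large $m$. The integrand in \eqref{eq:test} is then infinite everywhere, and only $\nu=0$ satisfies \eqref{eq:test}. This proves the claim.

\smallskip\noindent\emph{Step 3: the matrix $A$.}
Let $t_0=e^{-h}$ and choose $k\ge1$ with $t_0^{k+1}/(1-t_0)<1/3$. Add to $\Gamma$:
\begin{itemize}
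\item vertices $r_1,r_2,\dots$, with edges $r_{n+1}\to r_n$;
\item for each $n\ge2$, a set of $g_n=\lfloor e^{hn}/(3n^2)\rfloor$ \emph{leaves}, each with one edge to $r_{n-1}$;
\item an edge from each vertex $i$ of $\Gamma$ to a vertex $r_{\kappa(i)}$;
\item an edge from $r_1$ to every vertex other than $r_1,\dots,r_k$.
\end{itemize}
Here $\kappa$ is injective and so large that $\sum_i\omega(i)\,t_0^{\kappa(i)}<1/3$, where $\omega(i)$ is the number of paths of $\Gamma$ ending at $i$, the trivial one included. Number the vertices so that $r_1=1$, and let $A$ be the adjacency matrix.

The matrix is irreducible. It is mixing because there are loops of lengths $k+1$ and $k+2$. Every vertex is a successor of one of $r_1,\dots,r_{k+1}$, so $X_A$ is compact. Since $r_1$ has infinitely many successors, $Y_A\ne\emptyset$. Two distinct vertices other than $r_1$ have only finitely many common successors. Thus every root has at most two elements, and $X_A$ is $s$-compact.

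Let $\Phi(t)$ be the generating function of the first-return loops at $r_1$. The first step of such a loop goes to some $r_n$, to a leaf, or into $\Gamma$. Therefore
\[
\Phi(t_0)\le\frac{t_0^{k+1}}{1-t_0}+\sum_{n\ge2}g_nt_0^n+\sum_i\omega(i)\,t_0^{\kappa(i)}<1.
\]
For $t>t_0$ we have $\Phi(t)\ge\sum_ng_nt^n=\infty$. Since $1+\sum_{n\ge1}Z_n(0,[1])t^n=\sum_{j\ge0}\Phi(t)^j$, it follows that $h_G=h$ and that the zero potential is $e^\beta$-transient for all $\beta\ge h$. Corollary \ref{cor:critical} gives the assertion about $Y_A$-families.

Finally, a solution of \eqref{eq:harm} vanishes at $r_2$, hence at all the $r_n$ with $n\ge2$ and at the leaves. So the solutions of \eqref{eq:harm} are those of Step 2. Lemma \ref{lem:vector} gives $\Delta(A)=\Delta$.
\end{proof}

For $\Delta=\emptyset$, conformal probabilities exist at $\beta=h_G$ and all of them live on $Y_A$. This answers \cite[Section 8, item 4]{BEFR} in the negative. For $\Delta\ne\emptyset$ both kinds of measure coexist, exactly on $\Delta$.

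The theorem also has a consequence for the Perron-Frobenius theory of infinite matrices. For an infinite irreducible row-finite matrix, the eigenvalues with a positive eigenvector form a half-line or the empty set \cite{Pr}. Without row-finiteness we obtain the following.

\begin{corollary}
A set $\Lambda$ equals $\{\lambda>0:Am=\lambda m\text{ for some vector } m>0\}$ for some infinite irreducible $\{0,1\}$-matrix $A$ if and only if $\Lambda$ is an analytic subset of $[1+\varepsilon,\infty)$ for some $\varepsilon>0$.
\end{corollary}

\begin{proof}
Such a set is the projection of a Borel subset of $\R\times\R^\N$. It lies in $[e^{h_G},\infty)$ because $A^n(1,1)\le\lambda^n$. Also $h_G>0$, since $A$ is irreducible and is not a cycle.

Conversely, suppose that $X_A$ is compact. Then finitely many rows cover $\N$, so positive eigenvectors are summable. They correspond to the $\lambda$-eigenmeasures of the zero potential living on $\Sigma_A$, through $\mu(C_w)=\lambda^{1-n}m_{w_{n-1}}$ for $|w|=n$. Apply Theorem \ref{thm:analytic}(ii) with $h=\log(1+\varepsilon)$ and $\Delta=\log\Lambda$.
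\end{proof}

\section{Concluding remarks}

On $X_A$ the eigenvalues of a continuous potential always form a closed half-line or the empty set. On $\Sigma_A$ they can form an arbitrary analytic subset of such a half-line, already for the zero potential. Adding the finite words therefore fills all the gaps in the set of eigenvalues. We leave two problems open.
\begin{itemize}
\item[1.] The potential used for a ray in Theorem \ref{thm:ray} may have infinite first variation. We do not know which matrices satisfy condition (ii) of that theorem when only potentials of uniform bounded distortion are allowed. Theorem \ref{thm:analytic} shows that compactness and $s$-compactness are not sufficient.
\item[2.] For merely continuous potentials we determine the eigenvalues, but not the eigenmeasures living on $\Sigma_A$. By Example \ref{ex:wild}, a classification in this generality must distinguish among measures which return to a symbol infinitely often.
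\end{itemize}

\end{document}
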